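\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rm}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title[Bounds for partial derivatives]{Bounds for partial derivatives:\\ the endpoint exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all valid inequalities $\|\partial^\beta u\|_q\le K\sum_j\|\partial^{\alpha^j}u\|_{p_j}$ on $\R^n$, for arbitrary multi-indices and all exponents $1\le p_j\le q\le\infty$. The classical characterization of Besov, Il'in and Nikol'ski\u{\i} excludes the exponents $1$ and $\infty$. For $1<q<\infty$, we show that their convexity condition remains sufficient when some or all of the $p_j$ equal $1$. For $q=1$ and $q=\infty$, it is replaced by explicit stronger conditions. All the new estimates hold for functions with values in an arbitrary Banach space, without the UMD property.
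\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X\ne\{0\}$ be a complex Banach space. For which multi-indices $\beta,\alpha^1,\dots,\alpha^N\in\N^n$ and exponents $q,p_j\in[1,\infty]$ is there a constant $K$ such that
\begin{equation}\label{eq:estim}
 \|\partial^\beta u\|_{L^q(\R^n,X)}\le K\sum_{j=1}^N\|\partial^{\alpha^j}u\|_{L^{p_j}(\R^n,X)},\qquad u\in C_c^\infty(\R^n,X)\,?
\end{equation}
Besov, Il'in and Nikol'ski\u{\i} \cite{BIN} answered this question for scalar functions when all exponents lie strictly between $1$ and $\infty$. Hyt\"onen \cite{Hy} extended their answer to UMD spaces, that is, to spaces in which martingale differences are unconditional in $L^p$, $1<p<\infty$. We need only the following case of these results:
\begin{equation}\label{eq:BIN}
 \text{\eqref{eq:estim} holds if $X$ is UMD, $p_j\equiv q\in(1,\infty)$ and $\beta\in\conv\{\alpha^j\}$.}
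\end{equation}
Castro and Hyt\"onen \cite{CH} proved that the UMD assumption cannot be removed. Already the bound for $\partial_1\partial_2u$ in terms of $\partial_1^2u$ and $\partial_2^2u$ is equivalent to it.

The general theory thus rests on Fourier multipliers and martingale transforms, which are unbounded on $L^1$ and $L^\infty$. As far as we know, the only complete endpoint result is that of Boman \cite{Bo}, in which all exponents are infinite. With $L^1$ norms on the right, positive results were obtained for particular families of derivatives:
\begin{itemize}
\item the gradient, by Gagliardo \cite{Ga} and Nirenberg \cite{Ni};
\item the pure derivatives $\partial_i^{r_i}$, by Besov and Il'in \cite{BI}, Solonnikov \cite{So} and Kolyada \cite{Ko};
\item pairs of derivatives in the plane, by Pe{\l}czy\'nski and Senator \cite{PS};
\item certain families of completely mixed derivatives, by Adams \cite{Ad}.
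\end{itemize}
For homogeneous elliptic systems the problem was solved by Van Schaftingen \cite{VS}. In the negative direction, Ornstein \cite{Or} showed that there are no nontrivial $L^1$ estimates between derivatives of equal order; see also \cite{CFM,KK}. This was extended in \cite{KSW} to orders counted with positive weights, under a parity assumption.

Our goal is to decide \eqref{eq:estim} for all multi-indices in the whole range $1\le p_j\le q\le\infty$. A typical estimate that we obtain is
\begin{equation}\label{eq:example}
 \|u\|_{L^3(\R^3,X)}\le K\big(\|\partial_1^2\partial_2^2u\|_{L^1(\R^3,X)}+\|\partial_3u\|_{L^1(\R^3,X)}\big).
\end{equation}
Its right side is not elliptic for any choice of weights, and the inequality is invariant under a two-parameter group of dilations.

To state the results, let $\one=(1,\dots,1)$ and
\[
 \gamma=\beta-\frac{\one}{q},\qquad \gamma^j=\alpha^j-\frac{\one}{p_j},\qquad
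 \Gamma=\{\gamma^1,\dots,\gamma^N\},\qquad \Gamma_p=\{\gamma^j:p_j=p\}.
\]
The \emph{coordinate planes} through $\gamma$ are the sets
\[
 L_Z=\{\eta\in\R^n:\eta_i=\gamma_i\text{ for all }i\in Z\},\qquad Z\subset\{1,\dots,n\}.
\]
They include $\R^n$ and $\{\gamma\}$. We say that a set $S$ \emph{surrounds} $\gamma$ in $L_Z$ if $\conv(S\cap L_Z)$ contains a neighbourhood of $\gamma$ in $L_Z$. For $L_Z=\{\gamma\}$, this means that $\gamma\in S$.

\begin{Th}\label{Th:main}
The estimate \eqref{eq:estim} is characterized as follows.
\begin{itemize}
\item[$(i)$] Let $q=1$ and $p_j\in[1,\infty]$. Then \eqref{eq:estim} holds if and only if $\Gamma_1$ surrounds $\gamma$ in some coordinate plane.
\item[$(ii)$] Let $1<q<\infty$ and $p_j\in[1,q]$. If some $p_j$ equals $q$, assume that $X$ is UMD (for instance, $X=\C$). Then \eqref{eq:estim} holds if and only if $\gamma\in\conv\Gamma$.
\item[$(iii)$] Let $q=\infty$ and $p_j\in[1,\infty]$. Then \eqref{eq:estim} holds if and only if either $\Gamma$ surrounds $\gamma$ in $\R^n$, or $\Gamma_\infty\cup\conv\Gamma_1$ surrounds $\gamma$ in some coordinate plane.
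\end{itemize}
\end{Th}

We single out two consequences, writing $\|\cdot\|_p$ for the norm of $L^p(\R^n,X)$. In both, $X$ is arbitrary and $A\subset\N^n$ is any finite set.

\begin{Cor}\label{Cor:Sobolev}
Let $1<q\le\infty$. Then
\[
 \|\partial^\beta u\|_q\le K\sum_{\alpha\in A}\|\partial^\alpha u\|_1,\qquad u\in C_c^\infty(\R^n,X),
\]
holds if and only if $\beta+(1-1/q)\one\in\conv A$.
\end{Cor}

\begin{proof}
The condition says that $\gamma\in\conv\Gamma_1$. Apply $(ii)$ if $q<\infty$. If $q=\infty$, both alternatives in $(iii)$ imply this condition, and it gives the second one with the plane $\{\gamma\}$.
\end{proof}

\begin{Cor}
The estimate $\|\partial^\beta u\|_p\le K\sum_{\alpha\in A}\|\partial^\alpha u\|_p$ holds for $p=1$ if and only if it holds for $p=\infty$.
\end{Cor}

\begin{proof}
Both $(i)$ and $(iii)$ reduce to Boman's condition that $A$ surrounds $\beta$ in a coordinate plane through $\beta$.
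\end{proof}

The main positive ingredient is a multiplicative inequality, which also allows exponents $p_j>q$.

\begin{Th}\label{Th:mult}
Let $p_j\in[1,\infty]$ and $\gamma=\sum_j\theta_j\gamma^j$, where $\theta_j\ge0$ and $\sum_j\theta_j=1$. Put $1/p=\sum_j\theta_j/p_j$. If $p<q<\infty$, or if $p=1$ and $q=\infty$, then for every Banach space $X$,
\[
 \|\partial^\beta u\|_q\le K\prod_{j=1}^N\|\partial^{\alpha^j}u\|_{p_j}^{\theta_j},\qquad u\in C_c^\infty(\R^n,X),
\]
with $K$ independent of $X$.
\end{Th}

The same argument applies when only some linear combinations of the derivatives are integrable. Let $P=\sum_{\alpha\in A}P_\alpha\partial^\alpha$, where the $P_\alpha$ are complex $N\times M$ matrices. Call $P$ \emph{nondegenerate} if the matrix $\sum_{\alpha\in A\cap F}P_\alpha\zeta^\alpha$ is injective for every $\zeta\in(\C\setminus\{0\})^n$ and every nonempty face $F$ of $\conv A$, including $\conv A$ itself.

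\begin{Th}\label{Th:systems}
Let $P$ be nondegenerate and $1<q\le\infty$. Then
\[
 \|\partial^\beta u\|_{L^q(\R^n,X^M)}\le K\|Pu\|_{L^1(\R^n,X^N)},\qquad u\in C_c^\infty(\R^n,X^M),
\]
holds if and only if $\beta+(1-1/q)\one\in\conv A$.
\end{Th}

For the symmetric gradient this is the Korn--Sobolev inequality. In view of Ornstein's theorem, it is not a formal consequence of Corollary~\ref{Cor:Sobolev}.

\begin{Rm}\label{Rm:open}
Suppose that $1<q<\infty$ and some $p_j$ exceed $q$. The classical necessary condition for \eqref{eq:estim}, found by testing on sums of translates of a dilated function, is that $\gamma=\sum\theta_j\gamma^j$ for some weights with $p\le q$. Theorem~\ref{Th:mult} settles all cases in which $p<q$ can be achieved. We do not classify the borderline where $p=q$ is forced and an exponent $1$ or $\infty$ occurs. There the classical condition is not sufficient, as Remark~\ref{Rm:example} shows.
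\end{Rm}

Theorems~\ref{Th:mult} and \ref{Th:systems} are proved without Fourier analysis. Integration by parts bounds the mixed oscillation of $\partial^\beta u$ on a box by the data \emph{on the same box}, and we show that such bounds improve to a strong $L^q$ estimate. On the line this follows by repeatedly halving the mass of the data. That argument works in every Banach space, so it can be iterated over the variables. Vector-valued functions are therefore needed even for the scalar result.

Self-improvement of Poincar\'e inequalities on balls is a well-known theme \cite{FPW}, and partitions adapted to a measure go back to Birman and Solomyak \cite{BS}. The gain obtained when mass splits is also central in \cite{ASW}.

Section~\ref{sec:osc} contains the oscillation estimates and the proofs of Theorems~\ref{Th:mult} and \ref{Th:systems}. Section~\ref{sec:proof} proves Theorem~\ref{Th:main}.

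\section{Oscillation estimates on boxes}\label{sec:osc}

Fix an integer $m\ge1$. For a bounded interval $J$, let $\Psi(J)$ consist of the functions $\psi\in C^\infty(\R)$ that are supported in $\overline J$ and satisfy
\[
 \int\psi(y)y^a\,dy=0\quad(0\le a<m),\qquad \|\psi^{(a)}\|_\infty\le|J|^{-1-a}\quad(0\le a\le m).
\]
For a box $R=J_1\times\dots\times J_n$, let $\Psi(R)$ consist of the tensor products of functions from $\Psi(J_1),\dots,\Psi(J_n)$. For $0\le w\in L^1$ we write $w(E)=\int_Ew$.

\begin{Lem}\label{Lem:line}
Let $1\le p<q<\infty$, $g\in C_c(\R,X)$ and $0\le w\in L^1(\R)$. Suppose that
\[
 \Big\|\int g\psi\Big\|_X\le|J|^{-1/q}w(J)^{1/p}
\]
for all bounded intervals $J$ and all $\psi\in\Psi(J)$. Then $\|g\|_q\le Cw(\R)^{1/p}$, where $C$ depends only on $m,p,q$.
\end{Lem}

\begin{proof}
By adding $\eps e^{-x^2}$ to $w$ and letting $\eps\to0$ at the end, we may assume that $w>0$. Choose $\omega_0,\dots,\omega_{m-1}\in C_c^\infty(0,1)$ with $\int\omega_a(y)y^b\,dy=\delta_{ab}$ for $0\le a,b<m$. For a bounded interval $I$ with left endpoint $c$, define
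\[
 K_I(x,y)=\frac1{|I|}\sum_{a=0}^{m-1}\Big(\frac{x-c}{|I|}\Big)^a\omega_a\Big(\frac{y-c}{|I|}\Big),
 \qquad g_I(x)=\int K_I(x,y)g(y)\,dy .
\]
The kernel $K_I$ reproduces polynomials of degree less than $m$, and $|K_I(x,y)|\le C/|I|$ for $x\in I$. For unbounded intervals $I$, put $g_I=0$.

We claim that, for any intervals $I\subset J$,
\begin{equation}\label{eq:twoint}
 \|g_I-g_J\|_{L^q(I,X)}\le Cw(J)^{1/p}.
\end{equation}
This is trivial if $I$ is unbounded, so let $I$ be bounded and $x\in I$. If $|J|\le2|I|$, then $K_I(x,\cdot)-K_J(x,\cdot)$ annihilates polynomials of degree less than $m$ and belongs to $C\Psi(J)$. Hence
\begin{equation}\label{eq:pointwise}
 \|g_I(x)-g_J(x)\|_X\le C|I|^{-1/q}w(J)^{1/p}.
\end{equation}
For a general bounded $J$, choose intervals $I=I_0\subset I_1\subset\dots\subset I_s=J$ whose lengths double at each step, except that the last ratio may be smaller than $2$. Apply \eqref{eq:pointwise} to consecutive pairs. Since $w(I_i)\le w(J)$ and $\sum_{i<s}|I_i|^{-1/q}\le C|I|^{-1/q}$, we obtain \eqref{eq:pointwise} for $I$ and $J$. If $J$ is unbounded, apply this to bounded intervals $J'$ with $I\subset J'\subset J$ and $|J'|\to\infty$, and note that $\|g_{J'}(x)\|_X\le C\|g\|_1/|J'|\to0$. So \eqref{eq:pointwise} holds in all cases, and \eqref{eq:twoint} follows by integration.

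Let $\mathcal I_l$ be the partition of $\R$ into $2^l$ intervals of equal $w$-mass. These partitions are nested. Put $g_l=\sum_{I\in\mathcal I_l}\chi_Ig_I$, so that $g_0=0$. Applying \eqref{eq:twoint} to each $I\in\mathcal I_l$ and its parent, we get
\[
 \|g_l-g_{l-1}\|_q\le C\,2^{l/q}\big(2^{1-l}w(\R)\big)^{1/p}.
\]
As $p<q$, it follows that $\sup_l\|g_l\|_q\le Cw(\R)^{1/p}$. Since $w>0$, the interval of $\mathcal I_l$ containing a given point $x$ shrinks to $x$. Thus $g_l(x)\to g(x)$ by continuity, and Fatou's lemma completes the proof.
\end{proof}

For $q=\infty$ we use a reproducing formula whose kernels are supported away from the origin, in the spirit of \cite{BI}. Choose $\phi\in C_c^\infty(1,2)$ with $\int\phi=1$ and $\int\phi(y)y^a\,dy=0$ for $1\le a<m$. For $k\in\Z$, let
\[
 \phi_k(y)=2^{-k}\phi(2^{-k}y),\qquad \psi_k=\phi_{k-1}-\phi_k,\qquad J_k=(2^{k-1},2^{k+1}).
\]
Then $\psi_k\in C\Psi(J_k)$. For $W\subset\{1,\dots,n\}$, we regard $\R^W$ and $\Z^W$ as subsets of $\R^n$, and define
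\[
 \Delta^W_kg(x)=\int_{\R^W}g(x+y)\prod_{i\in W}\psi_{k_i}(y_i)\,dy,\qquad k\in\Z^W .
\]
This is the identity operator if $W=\varnothing$. We omit the superscript if $W=\{1,\dots,n\}$. The boxes $R_k=\prod_iJ_{k_i}$, $k\in\Z^n$, cover each point at most $2^n$ times.

\begin{Lem}\label{Lem:repr}
If $g\in C_c(\R^n,X)$, then $\|g(x)\|_X\le\sum_{k\in\Z^W}\|\Delta^W_kg(x)\|_X$ for all $x$.
\end{Lem}

\begin{proof}
The sum of the operators $\Delta_k^W$ over $\max_i|k_i|\le r$ has the kernel $\prod_{i\in W}(\phi_{-r-1}-\phi_r)(y_i)$. For fixed $x$ and large $r$, the terms containing a factor $\phi_r$ miss the support of $g(x+\cdot)$. The remaining term is an approximate identity.
\end{proof}

We can now prove the self-improvement in any number of variables.

\begin{Prop}\label{Prop:boxes}
Let $1\le p<q<\infty$, or let $p=1$ and $q=\infty$. Let $g\in C_c(\R^n,X)$ and $0\le w\in L^1(\R^n)$ satisfy
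\begin{equation}\label{eq:osc}
 \Big\|\int g\psi\Big\|_X\le|R|^{-1/q}w(R)^{1/p}
\end{equation}
for all boxes $R$ and all $\psi\in\Psi(R)$. Then $\|g\|_q\le Cw(\R^n)^{1/p}$, where $C$ depends only on $m,n,p,q$.
\end{Prop}

\begin{proof}
If $p=1$ and $q=\infty$, then Lemma~\ref{Lem:repr} gives
\[
 \|g(x)\|_X\le C\sum_{k\in\Z^n}w(x+R_k)\le Cw(\R^n).
\]

For $q<\infty$ we use induction on $n$, starting from Lemma~\ref{Lem:line}. Fix a bounded interval $J$ and $\psi\in\Psi(J)$. On $\R^{n-1}$, consider
\[
 \tilde g(x')=|J|^{1/q}\int g(x_1,x')\psi(x_1)\,dx_1,\qquad \tilde w(x')=\int_Jw(x_1,x')\,dx_1 .
\]
Condition \eqref{eq:osc} for the boxes $J\times R'$ says that $\tilde g$ and $\tilde w$ satisfy \eqref{eq:osc} in dimension $n-1$. By the induction hypothesis,
\[
 \Big\|\int g(x_1,\cdot)\psi(x_1)\,dx_1\Big\|_{L^q(\R^{n-1},X)}\le C|J|^{-1/q}w(J\times\R^{n-1})^{1/p}.
\]
Now apply Lemma~\ref{Lem:line} to the function $x_1\mapsto C^{-1}g(x_1,\cdot)$, with values in the Banach space $L^q(\R^{n-1},X)$, and the weight $\int w(x_1,x')\,dx'$.
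\end{proof}

To apply the proposition, let $R$ be a box with side lengths $\ell=(\ell_1,\dots,\ell_n)$, and let $\psi\in\Psi(R)$. For $\kappa\in\Z^n$ with $|\kappa_i|\le m$, define $\partial^\kappa\psi$ by reading negative powers as integration from $-\infty$. Because of the vanishing moments, $\partial^\kappa\psi$ is supported in $\overline R$, and
\begin{equation}\label{eq:primitive}
 \|\partial^\kappa\psi\|_\infty\le\ell^{-\kappa}|R|^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th:mult}]
Take $m$ larger than all entries of $\beta$ and the $\alpha^j$. Then
\[
 \int(\partial^\beta u)\psi=\pm\int(\partial^{\alpha^j}u)\,\partial^{\beta-\alpha^j}\psi .
\]
By \eqref{eq:primitive}, H\"older's inequality and $|R|=\ell^{\one}$,
\begin{equation}\label{eq:box}
 \Big\|\int(\partial^\beta u)\psi\Big\|_X\le\ell^{\gamma^j-\gamma}|R|^{-1/q}\|\partial^{\alpha^j}u\|_{L^{p_j}(R,X)},\qquad j=1,\dots,N.
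\end{equation}
We may assume that $u\ne0$, so that $a_j=\|\partial^{\alpha^j}u\|_{p_j}>0$. Put
\[
 w(x)=\sum_{j:\,p_j<\infty}a_j^{-p_j}\|\partial^{\alpha^j}u(x)\|_X^{p_j}.
\]
Then $w(\R^n)\le N$. The last norm in \eqref{eq:box} is at most $a_jw(R)^{1/p_j}$, where the second factor is read as $1$ if $p_j=\infty$. Take the geometric mean of the bounds \eqref{eq:box} with weights $\theta_j$. The powers $\ell^{\gamma^j-\gamma}$ cancel, and we obtain \eqref{eq:osc} for $g=\partial^\beta u/\prod_ja_j^{\theta_j}$. Proposition~\ref{Prop:boxes} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:systems}]
If $\beta+(1-1/q)\one\notin\conv A$, let $k\cdot(\alpha-\one)<k\cdot\gamma$ for all $\alpha\in A$. Testing on $u(t^{k_1}x_1,\dots,t^{k_n}x_n)$ with $t\to\infty$ disproves the estimate.

For the converse we use the Nullstellensatz, following an idea of Smith \cite{Sm}. Let $\mathcal V\subset\C^A$ be the Zariski closure of the cone
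\[
 \big\{(\tau\zeta^\alpha)_{\alpha\in A}:\tau\in\C,\ \zeta\in(\C\setminus\{0\})^n\big\}.
\]
By the orbit decomposition of toric varieties \cite[Chapter 5, \S1]{GKZ}, every point of $\mathcal V$ has the form $(\tau\zeta^\alpha\chi_F(\alpha))_{\alpha\in A}$ for some face $F$ of $\conv A$. Nondegeneracy therefore means that the $M\times M$ minors of $Q(z)=\sum_\alpha P_\alpha z_\alpha$ have no common zero on $\mathcal V\setminus\{0\}$.

By the Nullstellensatz and Cramer's rule, there are an integer $d\ge1$ and matrix polynomials $B_\alpha$ such that $z_\alpha^dI=B_\alpha(z)Q(z)$ on $\mathcal V$, for every $\alpha\in A$. Since $\mathcal V$ is a cone, we may take $B_\alpha$ homogeneous of degree $d-1$. Substituting $z=(\zeta^\alpha)_{\alpha\in A}$ gives polynomial identities in $\zeta$, and hence
\[
 \partial^{d\alpha}u=\sum_{\sigma\in\N^n\cap(d-1)\conv A}B_{\alpha\sigma}\,\partial^\sigma Pu,\qquad\alpha\in A,
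\]
with constant matrices $B_{\alpha\sigma}$.

Fix $m$ large in terms of $d$, $A$ and $\beta$, and put $w=\|Pu\|_{X^N}$. Given a box $R$, choose $\alpha\in A$ minimizing $\ell^\alpha$. Then $\ell^\alpha\le\ell^\eta$ for all $\eta\in\conv A$. So $\ell^{(d-1)\alpha}\le\ell^\sigma$ for all $\sigma$ in the sum, and $\ell^\alpha\le\ell^\beta|R|^{1-1/q}$. Integration by parts and \eqref{eq:primitive} give, for $\psi\in\Psi(R)$,
\[
 \Big\|\int(\partial^\beta u)\psi\Big\|_{X^M}\le C\sum_\sigma\ell^{d\alpha-\beta-\sigma}\frac{w(R)}{|R|}\le C|R|^{-1/q}w(R).
\]
Apply Proposition~\ref{Prop:boxes} with $p=1$.
\end{proof}

\section{Proof of Theorem~\ref{Th:main}}\label{sec:proof}

We begin with three lemmas that give the necessity of the conditions. If \eqref{eq:estim} holds in some $X\ne\{0\}$, then it holds for scalar functions. Call a valid scalar estimate \eqref{eq:estim} \emph{irredundant} if it fails, for every constant, when any term on the right is deleted. Every valid estimate can be reduced to an irredundant one. Define
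\begin{equation}\label{eq:VZ}
\begin{split}
 V&=\{k\in\R^n:k\cdot(\gamma^j-\gamma)=0\text{ for all }j\},\\
 Z&=\{i:k_i\ne0\text{ for some }k\in V\},
\end{split}
\end{equation}
and write $t^kx=(t^{k_1}x_1,\dots,t^{k_n}x_n)$.

\begin{Lem}\label{Lem:irr}
If \eqref{eq:estim} is irredundant, then $\gamma$ is a convex combination of the $\gamma^j$ with all weights positive, and $\conv\Gamma$ contains a neighbourhood of $\gamma$ in $L_Z$.
\end{Lem}

\begin{proof}
Applying \eqref{eq:estim} to $u(t^kx)$ gives
\begin{equation}\label{eq:dilate}
 \|\partial^\beta u\|_q\le K\sum_jt^{k\cdot(\gamma^j-\gamma)}\|\partial^{\alpha^j}u\|_{p_j},\qquad t>0,\ k\in\R^n.
\end{equation}
Suppose that $\gamma$ is not in the relative interior of $\conv\Gamma$. Then for some $k$ all exponents of $t$ are nonpositive and at least one is negative. Letting $t\to\infty$ deletes a term, a contradiction. Both assertions follow, because the affine hull of $\Gamma$ is $\gamma+V^\perp\supset L_Z$.
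\end{proof}

For $q=\infty$ we remove further terms by averaging over dilations. Sums of dilates are the classical source of counterexamples in the supremum norm \cite{Bo,dLM}.

\begin{Lem}\label{Lem:infty}
Let \eqref{eq:estim} be irredundant, with $q=\infty$ and $Z\ne\varnothing$. Then for every $j$, either $p_j=1$, or $p_j=\infty$ and $\gamma^j\in L_Z$.
\end{Lem}

\begin{proof}
Call $j$ good if it has the stated property, and bad otherwise. Note that $\gamma=\beta$. Choose $k\in V$ with $k_i\ne0$ for all $i\in Z$.

For each bad $j$ with $p_j=\infty$, pick $i\in Z$ with $\alpha^j_i\ne\beta_i$, and define
\[
 S_ju(x)=\frac{u(x_1,\dots,2x_i,\dots,x_n)-2^{\alpha^j_i}u(x)}{2^{\beta_i}-2^{\alpha^j_i}}.
\]
On the subspace $H=\{x:x_i=0\text{ for all }i\in Z\}$, the operator $S_j$ multiplies each derivative of $u$ by a constant. This constant is $1$ for $\partial^\beta$ and $0$ for $\partial^{\alpha^j}$.

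Given $u\in C_c^\infty(\R^n)$, let $v$ be the result of applying all the $S_j$ to $u$, and set
\[
 v_r(x)=\frac1r\sum_{l=1}^r2^{-lk\cdot\beta}v(2^{lk}x).
\]
Then $\partial^\beta v_r(0)=\partial^\beta u(0)$. Since $k\in V$,
\[
 \partial^{\alpha^j}v_r=\frac1r\sum_{l=1}^rD_j^l\,\partial^{\alpha^j}v,\qquad D_jf(x)=2^{k\cdot\one/p_j}f(2^kx).
\]
The operator $D_j$ is an isometry of $L^{p_j}$. Hence $\|\partial^{\alpha^j}v_r\|_{p_j}\le C\|\partial^{\alpha^j}u\|_{p_j}$, with $C$ independent of $u$ and $r$. We show that the left side tends to zero when $j$ is bad.

If $1<p_j<\infty$, the mean ergodic theorem shows that $\partial^{\alpha^j}v_r$ converges in norm to a function $f$ with $D_jf=f$. For $i\in Z$, the $i$th marginal of $|f|^{p_j}dx$ is a finite, absolutely continuous measure on $\R$ that is invariant under a nontrivial dilation. So $f=0$.

If $p_j=\infty$, then $f=\partial^{\alpha^j}v$ is smooth, has compact support and vanishes on $H$. Thus
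\[
 |f(x)|\le C_u\sum_{i\in Z}|x_i|\chi_{\{|x_i|\le C_u\}}.
\]
Summing geometric series, we see that $\sum_{l\in\Z}|f(2^{lk}x)|$ is bounded in $x$. So $\|\partial^{\alpha^j}v_r\|_\infty=O(1/r)$.

Apply \eqref{eq:estim} to $v_r$ and let $r\to\infty$. This bounds $|\partial^\beta u(0)|$ by the good terms alone. By translation the same bound holds for $\|\partial^\beta u\|_\infty$, so irredundancy leaves no bad index.
\end{proof}

For $q=1$ we concentrate some derivatives on a small set while leaving the others almost unchanged. This device is familiar from proofs of Ornstein's theorem \cite{CFM,Or}. We combine it with random signs, in a way that needs neither a parity assumption nor positivity of the weights $k_i$.

\begin{Lem}\label{Lem:one}
Let \eqref{eq:estim} be irredundant, with $q=1$. Then $p_j=1$ and $\gamma^j\in L_Z$ for every $j$.
\end{Lem}

\begin{proof}
Call a function on $\R^n$ periodic if it is invariant under $\Lambda\Z^n$ for some positive integer $\Lambda$, and write $[f]$ for the mean of $|f|$. For smooth periodic $U$ and $0\neq\varphi\in C_c^\infty$, apply \eqref{eq:estim} to $\varphi(\eps x)U(x)$, multiply by $\eps^n$, and let $\eps\to0$. This gives
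\begin{equation}\label{eq:periodic}
 [\partial^\beta U]\le K\sum_{j:\,p_j=1}[\partial^{\alpha^j}U].
\end{equation}
Conversely, an inequality of this type implies the corresponding $L^1$ inequality on $C_c^\infty$, by periodizing with a large $\Lambda$. Irredundancy shows that all $p_j=1$. In particular, $\gamma^j-\gamma=\alpha^j-\beta$.

Suppose that some $\alpha^j$ differs from $\beta$ in a coordinate $i_0\in Z$. As $V$ is defined by integer equations, there is $k\in V\cap\Z^n$ with $k_{i_0}>0$. Let $Y=\{i:k_i>0\}$, and let $\alpha_Y$ denote the projection of $\alpha$ onto $\R^Y$. Choose $\nu\in\Z^Y$, with positive entries on $Y$, whose inner products with distinct vectors $\alpha^j_Y$ are distinct. Let $b$ be the vector $\alpha^j_Y$ with the largest inner product.

Let $\mathcal B=\{\beta,\alpha^1,\dots,\alpha^N\}$, and call $\alpha\in\mathcal B$ \emph{top} if $\alpha_Y=b$. By Lemma~\ref{Lem:irr}, the $\alpha^j_Y$ are not all equal, and $\nu\cdot\beta<\nu\cdot b$. Thus $\beta$ is not top, and $\nu\cdot\alpha<\nu\cdot b$ for every $\alpha\in\mathcal B$ that is not top. We shall delete the top terms from \eqref{eq:periodic}.

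Fix a smooth periodic function $u$. We use two operations.

\emph{Insertion.} For a positive integer $t$, let $u_t(x)=t^{-k\cdot\beta}u(t^kx)$. This function is periodic, and $\partial^\alpha u_t(x)=(\partial^\alpha u)(t^kx)$ for $\alpha\in\mathcal B$. Let $\mu\ge0$ be smooth and periodic, and depend only on the variables in $Y$. As $t\to\infty$, we have for $\alpha\in\mathcal B$
\begin{equation}\label{eq:insert}
 \partial^\alpha(\mu u_t)=\mu\,\partial^\alpha u_t+O(1/t),\qquad[\mu\,\partial^\alpha u_t]\to[\mu][\partial^\alpha u].
\end{equation}
Here and below, error terms are uniform in $x$. The first relation is the Leibniz rule: a derivative $\partial_i$ falling on $\mu$ has $i\in Y$ and costs a factor $t^{-k_i}$. For the second, average first in the variables outside $Y$, and then use the Riemann--Lebesgue lemma.

\emph{Concentration.} Fix a smooth $1$-periodic function $\rho\ge0$ on $\R$, with mean $1$, whose zero set has measure $1/2$ in each period. Let $h$ be $1$-periodic with $h^{(|b|)}=\rho-1$. For a positive integer $T$, put $\xi=(T^{\nu_i})_{i\in Y}\in\Z^Y$ and
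\[
 \mathcal C_TU(x)=U(x)+T^{-\nu\cdot b}h(\xi\cdot x)\,\partial^bU(x).
\]
In the Leibniz expansion of the derivative $\partial^\alpha$ of the second summand, a derivative $\partial^c$ falling on $h(\xi\cdot x)$ has $c\le\alpha_Y$ and leaves a factor $T^{\nu\cdot(c-b)}$. For $\alpha\in\mathcal B$, this exponent is negative unless $\alpha$ is top and $c=b$. So for fixed smooth periodic $U$, as $T\to\infty$,
\begin{equation}\label{eq:concentrate}
 \partial^\alpha\mathcal C_TU=
 \begin{cases}\rho(\xi\cdot x)\,\partial^\alpha U+O(1/T)&\text{if $\alpha$ is top},\\
 \partial^\alpha U+O(1/T)&\text{otherwise}.\end{cases}
\end{equation}
Moreover, for fixed continuous periodic $f$,
\begin{equation}\label{eq:means}
 [\rho(\xi\cdot x)f]\to[f],\qquad[\chi_{\{\rho(\xi\cdot x)=0\}}f]\to\tfrac12[f].
\end{equation}

Fix an integer $r\ge1$ and $\eps>0$, and start from $\mu_1=1$. At step $l=1,\dots,r$, do the following.
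\begin{itemize}
\item Choose $t$ large, and put $v_l=u_t$ and $U_l=\mu_lv_l$.
\item Then choose $T$ large, replace each of $U_1,\dots,U_l$ by its image under $\mathcal C_T$, and put $\mu_{l+1}=\mu_l\,\rho(\xi\cdot x)$.
\end{itemize}
Later steps multiply an earlier error by at most $\|\rho\|_\infty^r$. By \eqref{eq:insert}--\eqref{eq:means}, we can therefore choose the parameters successively so that the final functions satisfy, for $\alpha\in\mathcal B$,
\begin{align*}
 \|\partial^\alpha U_l-\mu_{r+1}\partial^\alpha v_l\|_\infty&\le\eps&&\text{if $\alpha$ is top},\\
 \|\partial^\alpha U_l-\mu_l\,\partial^\alpha v_l\|_\infty&\le\eps&&\text{otherwise},
\end{align*}
and also
\[
 [\mu_{r+1}]\le2,\qquad[\mu_l\partial^\alpha v_l]\le2[\partial^\alpha u],\qquad[\chi_{G_l}\mu_l\partial^\beta v_l]\ge\tfrac14[\partial^\beta u].
\]
Here the sets $G_l=\{\mu_l>0,\ \mu_{l+1}=0\}$ are pairwise disjoint.

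Let $U=\sum_l\sigma_lU_l$, with independent uniform signs $\sigma_l$. For scalars $a_l$,
\[
 \max_l|a_l|\le\E\Big|\sum_l\sigma_la_l\Big|\le\Big(\sum_l|a_l|^2\Big)^{1/2}.
\]
We use the lower bound on each $G_l$. For top $\alpha$ we use the upper bound, after taking out the common factor $\mu_{r+1}$. For the other $\alpha$ we use the triangle inequality. This gives
\begin{align*}
 \E[\partial^\beta U]&\ge\tfrac r4[\partial^\beta u]-r\eps,\\
 \E[\partial^\alpha U]&\le2\sqrt r\,\|\partial^\alpha u\|_\infty+r\eps&&\text{if $\alpha$ is top},\\
 \E[\partial^\alpha U]&\le2r[\partial^\alpha u]+r\eps&&\text{otherwise}.
\end{align*}
Take expectations in \eqref{eq:periodic}, divide by $r$, and let $\eps\to0$ and $r\to\infty$. We obtain
\[
 [\partial^\beta u]\le8K\sum_{j:\,\alpha^j\text{ not top}}[\partial^{\alpha^j}u]
\]
for every smooth periodic $u$. This contradicts irredundancy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}, necessity]
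The conditions of the theorem are preserved when terms are added on the right of \eqref{eq:estim}. We may thus assume that the estimate is irredundant. Then $(ii)$ follows from Lemma~\ref{Lem:irr}, and $(i)$ from Lemmas~\ref{Lem:irr} and \ref{Lem:one}.

For $(iii)$, let $Z$ be as in \eqref{eq:VZ}. If $Z=\varnothing$, then $\Gamma$ surrounds $\gamma$ in $\R^n$ by Lemma~\ref{Lem:irr}. Otherwise Lemma~\ref{Lem:infty} gives $\Gamma=\Gamma_1\cup\Gamma_\infty$ and $\Gamma_\infty\subset L_Z$. Every $\eta\in L_Z$ near $\gamma$ is a convex combination of points of $\Gamma$. If the points of $\Gamma_1$ have positive total weight in this combination, then their barycentre lies in $L_Z$, because $\eta$ and $\Gamma_\infty$ do. Hence $\Gamma_\infty\cup\conv\Gamma_1$ surrounds $\gamma$ in $L_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}, sufficiency]
In case $(ii)$, write $\gamma$ as a convex combination $\sum\theta_j\gamma^j$. If $\theta_j>0$ for some $j$ with $p_j<q$, then $p<q$ and Theorem~\ref{Th:mult} applies. Otherwise $\beta\in\conv\{\alpha^j:p_j=q\}$, and we use \eqref{eq:BIN}.

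In cases $(i)$ and $(iii)$, let $S$ be the set that surrounds $\gamma$, and let $L_Z$ now denote the plane in which it does so. Let $W$ be the complement of $Z$, and put $\Sigma=\sum_j\|\partial^{\alpha^j}u\|_{p_j}$. Take $m$ as in the proof of Theorem~\ref{Th:mult}. We claim that
\begin{equation}\label{eq:pieces}
 \|\Delta^W_k\partial^\beta u\|_q\le C\,2^{k\cdot(\eta-\gamma)}\Sigma,\qquad k\in\Z^W,\ \eta\in S\cap L_Z .
\end{equation}
There are three possibilities.

Suppose first that $\eta=\gamma^j$ with $p_j=q$. Then $\alpha^j-\beta=\eta-\gamma$ is supported in $W$. So \eqref{eq:pieces} follows from integration by parts in the variables in $W$, the bound \eqref{eq:primitive}, and Minkowski's inequality.

Suppose next that $q=\infty$, $Z=\varnothing$ and $\eta=\gamma^j$. Then \eqref{eq:pieces} follows from \eqref{eq:box} for the boxes $x+R_k$.

Suppose finally that $q=\infty$ and $\eta\in L_Z\cap\conv\Gamma_1$. Put $w=\sum_{j:\,p_j=1}\|\partial^{\alpha^j}u\|_X$. Take the geometric mean of the bounds \eqref{eq:box}, with weights that represent $\eta$ as a convex combination of $\Gamma_1$. For $k'\in\Z^Z$ we have $k'\cdot(\eta-\gamma)=0$, and therefore
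\[
 \|\Delta_{k+k'}\partial^\beta u(x)\|_X\le C\,2^{k\cdot(\eta-\gamma)}w(x+R_{k+k'}).
\]
Since $\Delta_{k+k'}=\Delta^Z_{k'}\Delta^W_k$, we can sum over $k'$ using Lemma~\ref{Lem:repr}. The bounded overlap of the boxes gives \eqref{eq:pieces}.

As $S$ surrounds $\gamma$ in $L_Z$, there is $c>0$ such that $\min_{\eta\in S\cap L_Z}k\cdot(\eta-\gamma)\le-c|k|$ for all $k\in\Z^W$. By Lemma~\ref{Lem:repr} and \eqref{eq:pieces},
\[
 \|\partial^\beta u\|_q\le C\sum_{k\in\Z^W}2^{-c|k|}\,\Sigma\le K\Sigma.\qedhere
\]
\end{proof}

\begin{Rm}\label{Rm:example}
Theorem~\ref{Th:mult} fails for $p=q$, even if $X=\C$ and $1<q<\infty$. On $\R^2$, it would assert that
\[
 \|\partial_1\partial_2u\|_{4/3}^2\le K\|u\|_2\,\|\partial_1^2\partial_2^2u\|_1 .
\]
By \eqref{eq:dilate}, this is equivalent to the corresponding additive estimate. Testing on $\varphi(\eps x)U(x)$ transfers it to the torus with normalized measure. There we use a Riesz product of the type employed by Hal\'asz \cite{Ha},
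\[
 G=\prod_{l=1}^r\big(1+\cos(4^lx_1)\cos(4^{r-l}x_2)\big)-1,\qquad\|G\|_1\le2 .
\]
The terms in its expansion are indexed by nonempty sets $E\subset\{1,\dots,r\}$. They are bounded by $1$ and have disjoint spectra. If $\max E-\min E=s$, the frequencies of the term satisfy $|\xi_1\xi_2|\ge\frac49\,4^{r+s}$, and there are at most $r2^s$ such sets. So $U=\partial_1^{-2}\partial_2^{-2}G$, defined termwise on the Fourier series, satisfies $\|U\|_2\le C\sqrt r\,4^{-2r}$.

On the other hand, the lacunary sum $\sum_l\sin(4^lx_1)\sin(4^{r-l}x_2)$ has $L^4$ norm $O(\sqrt r)$, and its pairing with $\partial_1\partial_2U$ equals $r4^{-r-1}$. Hence $\|\partial_1\partial_2U\|_{4/3}\ge c\sqrt r\,4^{-r}$. The inequality would give $r\le C\sqrt r$ for all $r$, which is false.
\end{Rm}

\end{document}
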